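\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{defn}{\textsc{Definition}}[section]
\newtheorem{thm}[defn]{\textsc{Theorem}}
\newtheorem{prop}[defn]{\textsc{Proposition}}
\newtheorem{cor}[defn]{\textsc{Corollary}}
\newtheorem{remark}[defn]{\textsc{Remark}}
\numberwithin{equation}{section}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Coeff{{\rm Coeff}}
\def\LL{\mathbb{L}}

\begin{document}

\title{Stochastic dualities and the coefficients of ASEP polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Chen, de Gier and Wheeler which produce
duality functions for the multi-species asymmetric exclusion process from the
poles of ASEP polynomials. The proof rests on a single identity between monomial
coefficients, read off from the deformed Knizhnik--Zamolodchikov equations.
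\end{abstract}

\section{Introduction}

\subsection{Background}

A duality allows an observable of one Markov process to be computed from a second
process, often one with few particles. For the asymmetric simple exclusion
process (ASEP) the basic example is due to Sch\"utz \cite{Schutz}; see also
\cite{BCS}. Versions for the multi-species process have been derived from quantum
group symmetries \cite{BS,Kuan1}, and by projecting one system of colours onto
another \cite{Kuan2}.

Chen, de Gier and Wheeler \cite{CGW} found a different source of dualities. The
ASEP polynomials $f_\mu(z;q,t)$ of \cite{KT,CdGW} solve the $t$-deformed
Knizhnik--Zamolodchikov ($t$KZ) equations, and may have poles at $q=t^{-m}$. The
central theorem of their paper \cite[Theorem 3.12]{CGW} states that if the
singular parts have an expansion
\begin{equation}\label{expansion}
\lim_{q\to t^{-m}}(1-qt^m)^p f_\mu=\sum_{\nu}\psi(\nu,\mu)\,f_\nu(z;t^{-m},t),
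\end{equation}
with $\mu$ and $\nu$ each running over the rearrangements of one composition,
then $\psi$ is a local duality function.

That implication has a brief proof. The work lies in establishing
\eqref{expansion} and computing $\psi$, which is done for two families in
\cite[Theorems 5.5, 5.6, 6.1, 6.2]{CGW}. The argument there combines
non-symmetric Macdonald polynomials, interpolation in the Cherednik--Dunkl
operators, a comparison of eigenvalues, and matrix product formulae over
$t$-bosons. We know of no other proof of these reductions.

\subsection{Coefficients as a source of dualities}

We prove the central theorem and both reductions from the defining equations of
$f_\mu$, using none of the tools just listed. The coefficient of a monomial in
the $t$KZ exchange relation is the local duality relation, plus terms coming from
higher monomials. This has two consequences.
\begin{itemize}
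\item The highest coefficients of any solution form a duality function. This is
the central theorem, and it no longer needs the hypothesis \eqref{expansion}
(Theorem \ref{thm:central}).
\item Carrying one site around the ring gives a triangular recursion for all
coefficients. In each of the two families the recursion is singular at just one
step. So the pole is simple and its residue is unique up to a scalar
(Theorem \ref{thm:reduction}).
\end{itemize}
The duality functions themselves are verified on two sites, at any rank
(Proposition \ref{prop:monotone}). We do not address the general reduction
conjecture \cite[Conjecture 3.8]{CGW}, or the global dualities of
\cite[Section 7]{CGW}.

Several ingredients have precedents. Moving a site around the ring is the usual
way to pass from the $t$KZ equations to an eigenvalue problem \cite{KT,CMW}. Our
recursion is a coefficient form of the triangularity of Cherednik's operators
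\cite{Cherednik}, and our resonance condition takes the place of the matching of
eigenvalues in \cite{Kasatani,CGW}. A different approach to poles, through the
Yang--Baxter graph, is developed in \cite{CGL}. The formulae for $\psi$ in
Theorem \ref{thm:reduction} are those of \cite{CGW}. The functions in
Proposition \ref{prop:monotone} are their evident extension, close to the
projections in \cite{Kuan2}, and we claim no novelty for them.

\subsection{Notation and conventions}

Compositions are elements of $\mathbb{Z}_{\geq0}^n$. We write $|\mu|$ for the sum
of the parts, $\mu^+$ for the decreasing rearrangement, $s_i\mu$ for the result
of exchanging $\mu_i$ and $\mu_{i+1}$, and
$\mu^\circ=(\mu_n,\mu_1,\dots,\mu_{n-1})$. An anti-partition is a weakly
increasing composition. The {\it sector} $\sigma(\mu)$ is the set of
rearrangements of $\mu$. It is {\it higher} than $\sigma(\nu)$ if $|\mu|=|\nu|$
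and $\mu^+>\nu^+$ in dominance order. The monomial $z^\nu$ is said to lie in the
sector $\sigma(\nu)$, and $[z^\nu]g$ denotes its coefficient in $g$.

The parameter $t$ is an indeterminate. For rational $m>0$ we put
\[
\Coeff_p[g,m]=\lim_{q\to t^{-m}}(1-qt^m)^p g,\qquad \Coeff[g,m]=\Coeff_1[g,m],
\]
whenever the limit exists. Results of \cite{CGW} are numbered as in the arXiv
version of September 2017.

\section{Multi-species exclusion process}

This section recalls the local duality relation and gives a family of solutions.

\subsection{Local duality relation}

Let $\theta_i(\nu)$ be $1$ if $\nu_i>\nu_{i+1}$ and $0$ otherwise. The two local
generators of \cite{CGW} act on a function of two compositions by
\begin{align*}
L_i\psi(\nu,\mu)&=t^{\theta_i(\nu)}\big(\psi(s_i\nu,\mu)-\psi(\nu,\mu)\big),\\
M_i\psi(\nu,\mu)&=t^{\theta_i(s_i\mu)}\psi(\nu,s_i\mu)-t^{\theta_i(\mu)}\psi(\nu,\mu).
\end{align*}
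We call $\psi$ a {\it local duality function} if $L_i\psi=M_i\psi$ for all
$1\leq i\leq n-1$.

\subsection{Words and monotone contents}

We regard a pair $w=(\nu,\mu)$ as a {\it word} whose $k$-th {\it letter} is
$(a,b)=(\mu_k,\nu_k)$. We call $a$ the {\it colour} of the letter and $b$ its
{\it exponent}. The {\it content} of $w$ is its multiset of letters. Put
$s_iw=(s_i\nu,s_i\mu)$, $w^\circ=(\nu^\circ,\mu^\circ)$ and
\[
\Omega(w)=\#\{i<j:\ \mu_i<\mu_j,\ \nu_i\geq\nu_j\}.
\]
For $\mu_i\geq\mu_{i+1}$ we have
\begin{equation}\label{Omega-swap}
\Omega(s_iw)-\Omega(w)=
\begin{cases}
1,&\mu_i>\mu_{i+1}\ \text{and}\ \nu_i\leq\nu_{i+1},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
A content is {\it monotone} if it has no two letters $(a,b)$, $(a',b')$ with
$a>a'$ and $b<b'$.

\begin{prop}\label{prop:monotone}
Let $C$ be a monotone content. Define $\psi_C(w)=t^{\Omega(w)}$ if $w$ has
content $C$, and $\psi_C(w)=0$ otherwise. Then $\psi_C$ is a local duality
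function.
\end{prop}

\begin{proof}
Write $\psi=\psi_C$. We compare $L_i\psi(w)$ with $M_i\psi(w)$, using
\eqref{Omega-swap}. If $\mu_i=\mu_{i+1}$, then
$\psi(s_i\nu,\mu)=\psi(s_iw)=\psi(w)$ and both vanish. If $\nu_i=\nu_{i+1}$, then
$\psi(\nu,s_i\mu)=\psi(s_iw)=t^{\theta_i(\mu)-\theta_i(s_i\mu)}\psi(w)$ and again
both vanish.

Otherwise the pairs $(\mu_i,\mu_{i+1})$ and $(\nu_i,\nu_{i+1})$ are both strictly
ordered. If the orders agree, then $\psi(s_i\nu,\mu)=\psi(\nu,s_i\mu)=0$ by
monotonicity, and $\theta_i(\nu)=\theta_i(\mu)$. If they are opposite, then
$\psi(w)=0$, $\psi(s_i\nu,\mu)=\psi(\nu,s_i\mu)$ and
$\theta_i(\nu)=\theta_i(s_i\mu)$. In either case $L_i\psi(w)=M_i\psi(w)$.
\end{proof}

\begin{cor}[Sch\"utz \cite{Schutz}, Borodin--Corwin--Sasamoto \cite{BCS}]
On pairs of finitely supported binary strings indexed by $\mathbb{Z}$, the
function $\psi(\nu,\mu)=\prod_{x:\,\mu_x=1}\big(\nu_x\prod_{j<x}t^{\nu_j}\big)$
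satisfies $L_i\psi=M_i\psi$ for all $i\in\mathbb{Z}$.
\end{cor}

\begin{proof}
Restrict to an interval containing $i$, $i+1$ and both supports, and fix $|\nu|$
and $|\mu|=m$. If $|\nu|<m$ then $\psi=0$. Otherwise
$\psi=t^{m(m-1)/2}\psi_C$, where $C$ consists of $m$ letters $(1,1)$, $|\nu|-m$
letters $(0,1)$, and letters $(0,0)$.
\end{proof}

\section{Dualities from the $t$KZ equations}

Here we recall the ASEP polynomials, derive the basic identity
\eqref{key}, and deduce the central theorem.

\subsection{Exchange relations and ASEP polynomials}

Let $s_i$ act on polynomials in $z_1,\dots,z_n$ by exchanging $z_i$ and
$z_{i+1}$, and put
\[
\LL_i=\frac{tz_i-z_{i+1}}{z_i-z_{i+1}}\,(s_i-1).
\]
Fix an anti-partition $\delta$. For a family of polynomials
$\{g_\mu\}_{\mu\in\sigma(\delta)}$, the {\it exchange relations} and the
{\it cyclic condition} are
\begin{align}
\LL_ig_\mu&=t^{\theta_i(s_i\mu)}g_{s_i\mu}-t^{\theta_i(\mu)}g_\mu,
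\qquad 1\leq i\leq n-1,\label{exchange}\\
g_{\mu^\circ}(qz_n,z_1,\dots,z_{n-1})&=q^{\mu_n}g_\mu(z_1,\dots,z_n).\label{cyclic}
\end{align}
The {\it ASEP polynomials} $\{f_\mu\}_{\mu\in\sigma(\delta)}$ are the unique
family over $\mathbb{Q}(q,t)$ which satisfies \eqref{exchange} and
\eqref{cyclic}, and for which $f_\delta-z^\delta$ is a combination of monomials
in lower sectors \cite{KT,CdGW}. This definition is the only outside input to
Theorems \ref{thm:central} and \ref{thm:reduction}.

The operator $\LL_i$ annihilates exactly the polynomials symmetric in
$z_i,z_{i+1}$. For $b>b'$, summing a geometric series gives
\begin{equation}\label{monomial}
\LL_i\big(z_i^bz_{i+1}^{b'}\big)=-\LL_i\big(z_i^{b'}z_{i+1}^{b}\big)
=z_i^{b'}z_{i+1}^{b}-tz_i^bz_{i+1}^{b'}
+(1-t)\sum_{b'<j<b}z_i^jz_{i+1}^{b+b'-j}.
\end{equation}
Thus the monomials $z^\mu$ obey \eqref{exchange} up to terms in lower sectors.
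Since $f_{s_i\mu}=t^{-1}(\LL_i+1)f_\mu$ when $\mu_i<\mu_{i+1}$, induction from
$\mu=\delta$ shows that
\begin{equation}\label{monic}
f_\mu=z^\mu+(\text{monomials in lower sectors})\qquad\text{for all }\mu.
\end{equation}

\subsection{Dualities from highest coefficients}

Let $\{g_\mu\}$ satisfy \eqref{exchange} and put $c(\nu,\mu)=[z^\nu]g_\mu$. By
\eqref{monomial}, the coefficient of $z^\nu$ in \eqref{exchange} is the identity
\begin{equation}\label{key}
M_ic(\nu,\mu)=L_ic(\nu,\mu)+(1-t)\sum_\kappa\big(c(\kappa,\mu)-c(s_i\kappa,\mu)\big).
\end{equation}
The sum is over the compositions $\kappa$ which agree with $\nu$ away from the
sites $i,i+1$ and satisfy $|\kappa|=|\nu|$ and $\kappa_i>\max(\nu_i,\nu_{i+1})$.

\begin{thm}\label{thm:central}
Let $\{g_\mu\}_{\mu\in\sigma(\delta)}$ satisfy \eqref{exchange}, and suppose that
no $g_\mu$ has a monomial in a sector higher than $\sigma(\epsilon)$. Then
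$[z^\nu]g_\mu$ is a local duality function on
$\sigma(\epsilon)\times\sigma(\delta)$.

In particular, let $m>0$ be rational and $p\in\mathbb{N}$, and suppose that
\[
\Coeff_p[f_\mu,m]=\sum_{\nu\in\sigma(\epsilon)}\psi(\nu,\mu)f_\nu(z;t^{-m},t)
\qquad\text{for all }\mu\in\sigma(\delta).
\]
Then $\psi$ is a local duality function.
\end{thm}

\begin{proof}
Each $\kappa$ in \eqref{key} lies in a higher sector than $\nu$, so the sum
vanishes for $\nu\in\sigma(\epsilon)$. For the second statement take
$g_\mu=\Coeff_p[f_\mu,m]$, which satisfies \eqref{exchange} because $q$ does not
appear there. By \eqref{monic} the first statement applies, and
$[z^\nu]g_\mu=\psi(\nu,\mu)$.
\end{proof}

\begin{remark}{\rm
The second statement is \cite[Theorem 3.12]{CGW}, where a conjecture is invoked
to guarantee the expansion in general. The first statement makes this
unnecessary. Whenever the family $\Coeff_p[f_\mu,m]$ exists and is non-zero, each
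maximal sector occurring in it yields a non-zero duality function.}
\end{remark}

\section{A recursion for the coefficients}

We now bring in the cyclic condition. Fix an integer $r\geq1$ which bounds the
parts of $\delta$. From now on a {\it word for $\delta$} is a pair $(\nu,\mu)$
with $\mu\in\sigma(\delta)$, $\nu\in\{0,\dots,r\}^n$ and $|\nu|=|\delta|$. A
{\it solution} is a family satisfying \eqref{exchange} and \eqref{cyclic} whose
coefficients $c(\nu,\mu)$ vanish outside these words. Here $q$ is either an
indeterminate or equal to $t^{-m}$. By \eqref{monic}, the ASEP polynomials form a
solution.

\subsection{An order on words}

Consider two moves, each of which changes the exponents of two letters.
\begin{itemize}
\item A {\it spread} replaces the two exponents by a pair in $\{0,\dots,r\}$ with
the same sum, but further apart.
\item A {\it cross} replaces $(a,b),(a',b')$ by $(a,b'),(a',b)$, where $a>a'$ and
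$b>b'$.
\end{itemize}
A word lies {\it above} $w$ if it is obtained from $w$ by one or more moves and a
rearrangement of letters. A spread increases $\sum\nu_k^2$, while a cross
preserves this sum and decreases $\sum\mu_k\nu_k$. We therefore have a strict
partial order on a finite set, and it depends only on contents.

\subsection{Carrying a letter around the ring}

For a letter $(a,b)$ of $w$, define
\[
h_w(a,b)=\#\{k:\mu_k<a,\ \nu_k\geq b\}-\#\{k:\mu_k>a,\ \nu_k\leq b\}.
\]
This also depends only on the content of $w$. From the definition of $\Omega$,
\begin{equation}\label{Omega-rot}
\Omega(w)-\Omega(w^\circ)=h_w(a,b)\qquad\text{if $(a,b)$ is the last letter of $w$}.
\end{equation}

\begin{prop}\label{prop:recursion}
Let $c$ be the coefficients of a solution, and let $w$ be a word. Write $\equiv$
for equality up to a $\mathbb{Z}[q^{\pm1},t^{\pm1}]$-linear combination of
coefficients of words above $w$. Then
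\begin{align}
c(v)&\equiv t^{\Omega(v)-\Omega(w)}c(w)
&&\text{for every rearrangement $v$ of $w$},\label{swap}\\
\big(1-q^{a-b}t^{h_w(a,b)}\big)\,c(w)&\equiv0
&&\text{for every letter $(a,b)$ of $w$}.\label{ring}
\end{align}
\end{prop}

\begin{proof}
The relation \eqref{swap} is symmetric and transitive, so it is enough to treat
$v=s_iw$ with $\mu_i\geq\mu_{i+1}$. If $\mu_i=\mu_{i+1}$, then $\LL_ig_\mu=0$, so
$g_\mu$ is symmetric in $z_i,z_{i+1}$ and $c(s_iw)=c(w)$. If $\mu_i>\mu_{i+1}$,
apply \eqref{key} at $(s_i\nu,\mu)$. The words in the sum over $\kappa$ are
spreads of $w$, so
\[
c(s_iw)-t\,c(s_i\nu,\mu)\equiv t^{\theta_i(s_i\nu)}\big(c(w)-c(s_i\nu,\mu)\big).
\]
For $\nu_i\leq\nu_{i+1}$ this reads $c(s_iw)\equiv t\,c(w)$. For
$\nu_i>\nu_{i+1}$ the word $(s_i\nu,\mu)$ is a cross of $w$, and we get
$c(s_iw)\equiv c(w)$. All three cases agree with \eqref{Omega-swap}, which proves
\eqref{swap}.

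For \eqref{ring}, we may assume by \eqref{swap} that $(a,b)$ is the last letter.
The coefficient of $z^\nu$ in \eqref{cyclic} gives $c(w^\circ)=q^{a-b}c(w)$,
while \eqref{swap} and \eqref{Omega-rot} give
$c(w)\equiv t^{h_w(a,b)}c(w^\circ)$.
\end{proof}

\begin{defn}
A word is {\rm diagonal} if $\nu=\mu$. It is {\rm allowed} if it has no letter
$(a,0)$ with $a>0$ and no letter $(a,r)$ with $a<r$. For given $m$, it is
{\rm resonant} if $h_w(a,b)=m(a-b)$ for each of its letters, that is, if all the
factors in \eqref{ring} vanish at $q=t^{-m}$.
\end{defn}

The next fact can also be seen in the matrix product formula of \cite{CdGW}.

\begin{prop}\label{prop:allowed}
If $[z^\nu]f_\mu\neq0$, then $(\nu,\mu)$ is allowed.
\end{prop}

\begin{proof}
A letter with exponent $0$ or $r$ cannot take part in a spread. A cross can pass
the exponent $0$ only to a larger colour, and the exponent $r$ only to a smaller
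one. So if $w$ is not allowed, neither is any word above it. Such a word $w$ has
a letter with $a\neq b$, whose factor in \eqref{ring} is non-zero in
$\mathbb{Q}(q,t)$. Downward induction gives $c(w)=0$.
\end{proof}

\section{Rank-one and rank-two reductions}

We treat the two families of \cite{CGW} together. Each is given by an integer
$m$, two anti-partitions $\delta,\epsilon$, and a monotone content $C$.
Superscripts denote multiplicities.

\smallskip
{\bf (A)} Let $r\geq2$, $m\geq1$ and $n\geq rm$. Put
\[
\delta=(0^{n-m},r^m),\qquad\epsilon=(0^{n-rm},1^{rm}),\qquad
C=\{(0,0)^{n-rm},(0,1)^{rm-m},(r,1)^m\}.
\]

{\bf (B)} Let $r=2$, $n=m_0+m_1+m_2$, $1\leq p\leq\min(m_0,m_2)$ and $m=m_1+p$.
Put
\begin{gather*}
\delta=(0^{m_0},1^{m_1},2^{m_2}),\qquad\epsilon=(0^{m_0-p},1^{m_1+2p},2^{m_2-p}),\\
C=\{(0,0)^{m_0-p},(0,1)^p,(1,1)^{m_1},(2,1)^p,(2,2)^{m_2-p}\}.
\end{gather*}
In both cases $\sigma(\epsilon)$ is lower than $\sigma(\delta)$. Words for
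$\epsilon$ are formed with the same $r$ as words for $\delta$.

\subsection{Resonant words}

\begin{prop}\label{prop:resonant}
The allowed, non-diagonal, resonant words for $\delta$ are exactly those of
content $C$. There are no allowed, non-diagonal, resonant words for $\epsilon$.
\end{prop}

\begin{proof}
{\bf (A)} Since $|\nu|=rm$, a non-diagonal word for $\delta$ has a letter $(0,b)$
with $b\geq1$. For any such letter, resonance says that
\[
mb=\#\{k:\mu_k=r,\ \nu_k\leq b\}.
\]
The right hand side is at most $m$. Hence $b=1$, and every letter of colour $r$
has exponent at most $1$. If the word is allowed, these exponents equal $1$ and
the content is $C$. Conversely, words of content $C$ are allowed and
non-diagonal, and $h_w$ takes the values $0$, $-m$, $rm-m$ on $(0,0)$, $(0,1)$,
$(r,1)$, so they are resonant. An allowed word for $\epsilon$ has
$\nu_k\geq\mu_k$ for all $k$, and is therefore diagonal.

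{\bf (B)} An allowed word uses only the letters
$(0,0),(0,1),(1,1),(2,1),(2,2)$. Since $|\nu|=|\mu|$, the letters $(0,1)$ and
$(2,1)$ occur the same number $k$ of times, and $k\geq1$ unless the word is
diagonal. For $\delta$ we have $h_w(2,1)=-h_w(0,1)=m_1+k$, and $h_w$ vanishes on
the other letters. So resonance means $k=p$. For $\epsilon$ the same computation
gives the condition $m_1+2p+k=m_1+p$, which cannot hold.
\end{proof}

\subsection{Reduction of the ASEP polynomials}

\begin{thm}\label{thm:reduction}
In cases {\rm(A)} and {\rm(B)}, the polynomials $f_\nu$,
$\nu\in\sigma(\epsilon)$, are regular at $q=t^{-m}$, and the polynomials $f_\mu$,
$\mu\in\sigma(\delta)$, have at most a simple pole there. There is a constant
$d(t)$ such that
\begin{equation}\label{reduction}
\Coeff[f_\mu,m]=d(t)\sum_{\nu\in\sigma(\epsilon)}\psi(\nu,\mu)f_\nu(z;t^{-m},t)
\qquad\text{for all }\mu\in\sigma(\delta).
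\end{equation}
Here $\psi(\nu,\mu)=0$ if $\mu_k>\nu_k=0$ or $\mu_k<\nu_k=2$ for some $k$, and
otherwise
\[
\psi(\nu,\mu)=t^{\#\{i<j\,:\ \mu_i<\mu_j,\ \nu_i=\nu_j=1\}}.
\]
Moreover, $\psi$ is a local duality function.
\end{thm}

\begin{proof}
On $\sigma(\epsilon)\times\sigma(\delta)$, the words with $\psi\neq0$ are those
of content $C$. In such a word, a pair counted by $\Omega$ must have
$\nu_i=\nu_j=1$. Thus $\psi=\psi_C$, and the last claim is
Proposition \ref{prop:monotone}. The rest takes three steps.

\smallskip
{\bf 1.} {\it The poles.} For the ASEP polynomials, $c(w)=1$ if $w$ is diagonal
and $c(w)=0$ if $w$ is not allowed. If $w$ is not resonant, some factor in
\eqref{ring} is non-zero at $q=t^{-m}$. Then $c(w)$ is no more singular there
than the coefficients above $w$.

By Proposition \ref{prop:resonant} these cases cover all words for $\epsilon$, so
downward induction shows that each $f_\nu$ is regular. For $\delta$ they cover
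all words except those of content $C$. The same induction shows that all
coefficients above $C$ are regular. For content $C$ the letter $(0,1)$ gives the
factor $1-q^{-1}t^{-m}$ in \eqref{ring}, so these coefficients have at most
simple poles. Continuing the induction, so do all the others.

It follows that the family $\Coeff[f_\mu,m]$ exists and is a solution at
$q=t^{-m}$. It is supported on allowed, non-diagonal words.

\smallskip
{\bf 2.} {\it A second solution.} Set $q=t^{-m}$ and
$G_\mu=\sum_\nu\psi(\nu,\mu)f_\nu$. By \eqref{exchange} for $f_\nu$,
\[
\LL_iG_\mu=\sum_\nu L_i\psi(\nu,\mu)f_\nu=\sum_\nu M_i\psi(\nu,\mu)f_\nu
=t^{\theta_i(s_i\mu)}G_{s_i\mu}-t^{\theta_i(\mu)}G_\mu.
\]
Words of content $C$ are resonant, so \eqref{Omega-rot} gives
$\psi(\nu^\circ,\mu^\circ)=q^{\mu_n-\nu_n}\psi(\nu,\mu)$. By \eqref{cyclic} for
$f_\nu$,
\[
G_{\mu^\circ}(qz_n,z_1,\dots,z_{n-1})
=\sum_\nu\psi(\nu^\circ,\mu^\circ)\,q^{\nu_n}f_\nu=q^{\mu_n}G_\mu.
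\]
If $z^\kappa$ occurs in $G_\mu$, then for some $\nu$ both $(\nu,\mu)$ and
$(\kappa,\nu)$ are allowed, by Proposition \ref{prop:allowed}. Hence $\mu_k>0$
implies $\kappa_k>0$, and $\mu_k<r$ implies $\kappa_k<r$. Also $\kappa\neq\mu$,
since $\kappa^+\leq\epsilon^+<\delta^+$. So $\{G_\mu\}$ is again a solution
supported on allowed, non-diagonal words.

\smallskip
{\bf 3.} {\it Comparison.} Fix a word $w_0$ of content $C$. By \eqref{monic}, its
coefficient in $\{G_\mu\}$ is $t^{\Omega(w_0)}\neq0$. We can therefore choose
$d(t)$ so that the coefficients $c$ of the solution
$\Coeff[f_\mu,m]-d(t)G_\mu$ satisfy $c(w_0)=0$.

Suppose that this solution is non-zero, and let $w$ be maximal among the words
with $c(w)\neq0$. For this $w$, the relations \eqref{swap} and \eqref{ring} are
equalities. By \eqref{ring}, $w$ is resonant. It is also allowed and
non-diagonal, so it has content $C$. Then \eqref{swap} gives $c(w_0)\neq0$, a
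contradiction.
\end{proof}

\begin{remark}{\rm
In case (A) we have $f_\nu=z^\nu$ by \eqref{monic}, and the theorem gives
\cite[Theorems 5.5, 5.6 and Corollary 5.7]{CGW}. Those statements also admit
$r=1$. In that case $f_\mu=z^\mu$, so \eqref{reduction} holds with $d(t)=0$, and
the duality is again Proposition \ref{prop:monotone}. Case (B) gives
\cite[Theorems 6.1, 6.2 and Corollary 6.3]{CGW}.}
\end{remark}

\subsection{The overall constant}

The proof above does not need $d(t)\neq0$. For completeness we show that this
holds, so that $\psi$ can indeed be read off from the residue. Only here do we
use Macdonald polynomials.

\begin{prop}
In cases {\rm(A)} and {\rm(B)}, $d(t)\neq0$.
\end{prop}

\begin{proof}
Let $\lambda=\delta^+$, with conjugate partition $\lambda'$. The sum
$\sum_{\mu\in\sigma(\delta)}f_\mu$ is the symmetric Macdonald polynomial
$P_\lambda$ \cite{CdGW,CMW}, and by \cite[Chapter VI, (6.11$'$)]{Macdonald},
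\[
P_\lambda(1,t,\dots,t^{n-1})=t^{\sum_i(i-1)\lambda_i}\prod_{(i,j)\in\lambda}
\frac{1-q^{j-1}t^{n-i+1}}{1-q^{\lambda_i-j}t^{\lambda'_j-i+1}}.
\]
Every box of $\lambda$ satisfies $m(j-1)+i\leq n$, so no numerator vanishes at
$q=t^{-m}$. The box $(1,r-1)$ in case (A), and the box $(m_2-p+1,1)$ in case (B),
has denominator $1-qt^m$. Hence some $f_\mu$ has a pole at $q=t^{-m}$. That pole
is simple, so the left hand side of \eqref{reduction} is non-zero for this $\mu$.
\end{proof}

\end{document}
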